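\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bCP}{\overline{\CC P}{}^2}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\hHF}{\widehat{\mathit{HF}}}
\newcommand{\hHFK}{\widehat{\mathit{HFK}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\spinc}{spin$^c$}

\title{\bf The $\tau$-invariant and slice discs\\ in the $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A knot which bounds a null-homologous disc in a negative definite 4-manifold has non-positive Ozsv\'ath--Szab\'o invariant~$\tau$. For quasipositive knots, the Bauer--Furuta invariants give the same conclusion in the $K3$ surface. It is shown that this fails for general knots: every integer is the $\tau$-invariant of a topologically slice knot which bounds a null-homologous disc in~$K3$. In fact, a closed 4-manifold without 1-handles and 3-handles satisfies an adjunction inequality for~$\tau$ if and only if it is negative definite. This is deduced from a converse to the relative adjunction inequality of Hedden and Raoux, which holds for all traces of framed links with homology sphere boundary.
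\end{abstract}


\section*{Introduction}

Much of what is known about smooth 4-manifolds is expressed by lower bounds for the genus of embedded surfaces. If the surface is allowed to have a knot as its boundary, such a bound has to involve an invariant of the knot. The model is due to Ozsv\'ath and Szab\'o~\cite{OS:Genus}. Let $X$ be a closed negative definite 4-manifold with $b_1(X)=0$, and let $X^\circ$ be the complement of an open ball. Then every connected surface $\Sigma\subset X^\circ$ which bounds a knot~$K$ satisfies
\begin{equation}\label{eq:adjunction}
  2\tau(K)+\langle c,[\Sigma]\rangle+[\Sigma]^2\leqslant 2g(\Sigma),
\end{equation}
where $c$ is any characteristic class with $c^2=-b_2(X)$. Hedden and Raoux~\cite{HeddenRaoux} extended this to all cobordisms which induce a non-zero map on the Heegaard Floer homology~$\hHF$.

For a closed manifold with $b^+>0$ that map is zero. But there are secondary invariants, and the question is whether~\eqref{eq:adjunction} remains true when $c$ is a basic class. The study of such bounds in indefinite manifolds was taken up by Manolescu, Marengon and Piccirillo~\cite{MMP}. They proved a related inequality in terms of the invariant~$\nu^+$ of the mirror image of~$K$, which puts no restriction on null-homologous discs. They also showed that the Bauer--Furuta invariants do restrict such discs, and this was developed by Iida, Mukherjee and Taniguchi~\cite{IMT} and by Baraglia~\cite{Baraglia}. In particular, Baraglia's work proves~\eqref{eq:adjunction} for all null-homologous surfaces in the $K3$ surface whose boundary is quasipositive. For general knots, it was not known even whether the boundary of a null-homologous disc in~$K3$ has $\tau\leqslant0$.

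It will be shown here that the answer is negative, and that no correction term which depends on the homology class can repair the inequality. If $X$ is closed with $b^+(X)>0$, and has a handle decomposition without 1-handles and 3-handles, then for every $n\geqslant1$ there is a knot with $\tau=n$ which bounds a null-homologous disc in~$X^\circ$, see Theorem~\ref{thm:closed}. This is a special case of Theorem~\ref{thm:traces}, which says that for traces of framed links with homology sphere boundary, the sufficient condition of Hedden and Raoux is also necessary. Thus, the vanishing of the relative invariants of such a manifold can be read off from the knots in~$S^3$ which are slice in it.

After the first section has fixed the notation, the argument has two parts. Sections~\ref{sec:large} and~\ref{sec:cabling} replace a framed link whose trace has vanishing invariants by a cable of it, for which the vanishing persists when all framings are lowered by two. The point is that blowing up does not change the invariants, but gives room to move any \spinc\ structure to one for which the vanishing can be seen. Section~\ref{sec:doubling} converts such a link into a single knot, by a form of Whitehead doubling. The parts are put together in Section~\ref{sec:slice}, and the last section compares the result with what is known for~$K3$.


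\section{Traces of links}\label{sec:traces}

Manifolds and surfaces will be smooth, compact and oriented. Floer homology has coefficients in $\FF=\ZZ/2$.

Let $W$ be a connected 4-manifold, possibly with boundary, and let $W^\circ$ be the complement of the interior of a ball $B$ inside~$W$. Following~\cite{MMP}, a knot in the new boundary component~$S^3$ is called {\it H-slice} in~$W$ if it bounds an embedded disc in~$W^\circ$ which is zero in $H_2(W^\circ,S^3)\cong H_2(W)$. Here $S^3$ is oriented as a boundary of~$W^\circ$, so that the right-handed trefoil is H-slice in~$\CC P^2$. Handles, on the other hand, will be attached to the sphere~$\partial B$ with its orientation as the boundary of~$B$. If a knot in~$\partial B$ bounds a null-homologous disc in~$W^\circ$, it is therefore its mirror image which is H-slice.

For a link $L=L_1\cup\dots\cup L_\ell$ in~$\partial B$ with integer framings $n=(n_1,\dots,n_\ell)$, the {\it trace} $W(L,n)$ is obtained from~$B$ by attaching the corresponding 2-handles. The notation $n-k$ means that every framing is lowered by~$k$. If $W$ is a trace, then $W^\circ$ is a cobordism from~$\partial B$ to~$\partial W$. For a \spinc\ structure~$\ft$ on~$W$, let
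\[
  \Phi(W,\ft)\in\hHF(\partial W)
\]
be the image of the generator of $\hHF(S^3)=\FF$ under the induced map. Let us call $W$ {\it null} if $\Phi(W,\ft)=0$ for all~$\ft$. Two properties of these invariants will be needed, see~\cite[Theorems~3.4 and~3.7]{OS:Triangles}.

\begin{itemize}
\item[(A)] If $W$ is obtained from a trace $W_1$ by adding a 2-handle cobordism~$W_2$, and $\partial W_1$ is a rational homology sphere, then $\Phi(W,\ft)$ is the image of $\Phi(W_1,\ft|W_1)$ under the map induced by $(W_2,\ft|W_2)$.
\item[(B)] If $\ft'$ extends~$\ft$ over $W\#\bCP$, and $c_1(\ft')$ has the value $\pm1$ on the exceptional sphere, then $\Phi(W\#\bCP,\ft')=\Phi(W,\ft)$.
\end{itemize}

\begin{proposition}[Hedden--Raoux]\label{prop:HR}
If a trace $W$ is not null, then $\tau(K)\leqslant0$ for every knot $K$ which is H-slice in~$W$.
\end{proposition}

\begin{proof}
Suppose that a \spinc\ cobordism maps a class $\alpha$ in~$\hHF$ to $\beta\neq0$, and that it contains a connected cobordism $\Sigma$ between null-homologous knots $K_1$ and~$K_2$. Then \cite[Theorem~1]{HeddenRaoux} states that
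\[
  \langle c_1(\ft),[\Sigma]\rangle+[\Sigma]^2+2\bigl(\tau_\beta(K_2)-\tau_\alpha(K_1)\bigr)\leqslant2g(\Sigma).
\]
A null-homologous disc for~$K$ gives a null-homologous annulus from the mirror image $K_1$ of~$K$ to an unknot $K_2$ in~$\partial W$. Since $\tau_\beta(K_2)=0$ and $\tau(K_1)=-\tau(K)$, the result follows.
\end{proof}

\begin{proposition}\label{prop:closed}
A trace $W$ with $\partial W=S^3$ and $b^+(W)>0$ is null.
\end{proposition}

\begin{proof}
A cobordism with $b^+>0$ induces zero on~$\HF^\infty$, by \cite[Lemma~8.2]{OS:Triangles}. Since $\HF^\infty(S^3)\to\HF^+(S^3)$ is surjective, $W^\circ$ induces zero on~$\HF^+$. Since $\hHF(S^3)\to\HF^+(S^3)$ is injective, it induces zero on~$\hHF$.
\end{proof}


\section{Large surgeries}\label{sec:large}

Let $L^*$ be an oriented framed link with $\ell$ components in an integral homology sphere~$Y$, with linking matrix~$\Lambda$. Raising every framing by~$p$ gives the matrix $\Lambda_p=\Lambda+pI$. Let $Y_p$ be the result of surgery with these framings; it is a rational homology sphere for large~$p$. Let $Z_p$ be the cobordism from~$Y_p$ to~$Y$ which undoes the surgery. It consists of 2-handles along the 0-framed meridians of~$L^*$.

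Let us call a \spinc\ structure~$\fs$ on~$Y_p$ {\it regular} if it has an extension $\ft$ over~$Z_p$ which induces an isomorphism
\[
  \hHF(Y_p,\fs)\longrightarrow\hHF(Y,\ft|Y).
\]
The purpose of this section is to show that regular structures are never far away. This rests on the large surgery theorem of Manolescu and Ozsv\'ath, \cite[Theorem~12.1]{MO}, which I recall first.

The meridians $e_1,\dots,e_\ell$ of~$L^*$ identify $H_1(Y_p)$ with $\ZZ^\ell/\Lambda_p\ZZ^\ell$. This group acts on the \spinc\ structures by Poincar\'e duality. There is a translate $\HH$ of~$\ZZ^\ell$ in~$\RR^\ell$, and an identification of the set of \spinc\ structures on~$Y_p$ with $\HH/\Lambda_p\ZZ^\ell$, which respects the action. A Heegaard diagram for~$L^*$, chosen independently of~$p$, gives complexes $A^-(s)$ for~$s\in\HH$. For each $\varepsilon\in\{\pm1\}^\ell$ it also gives a map
\begin{equation}\label{eq:inclusion}
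  A^-(s)\longrightarrow A^-(\varepsilon_1\infty,\dots,\varepsilon_\ell\infty)\simeq\CF^-(Y).
\end{equation}
By its definition, this map is an isomorphism if $\varepsilon_is_i>b$ for all~$i$, where $b$ bounds the absolute values of the Alexander gradings of the generators. Now let $p$ be large, and let $s$ lie in the interior of $\Lambda_p[-\frac12,\frac12]^\ell$. The theorem says that $\CF^-(Y_p,s)$ is quasi-isomorphic to~$A^-(s)$, in such a way that each of the maps~\eqref{eq:inclusion} corresponds to the map induced by an extension of~$s$ over~$Z_p$. A cobordism which induces an isomorphism on~$\HF^-$, completed or not, also does so on~$\hHF$. Therefore, for large~$p$,
\begin{equation}\label{eq:regular}
  s\in\Lambda_p[-\tfrac13,\tfrac13]^\ell\ \text{ and }\ |s_i|>b\ \text{ for all } i
  \quad\Longrightarrow\quad s\ \text{ is regular.}
\end{equation}

\begin{proposition}\label{prop:box}
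The following holds for all large~$p$. Let $\fs$ be a \spinc\ structure on~$Y_p$, and let each of $I_1,\dots,I_\ell$ be a set of $p-1$ consecutive integers. Then there are $a_i\in I_i$ such that $\fs+\sum a_ie_i$ is regular.
\end{proposition}

\begin{proof}
We use the maximum norm on~$\RR^\ell$; the constants in $O(1)$ depend only on~$\Lambda$. Choose $s\in\HH$ representing~$\fs$, and let $z$ be the centre of the box $s+I_1\times\dots\times I_\ell$. The box contains every point of~$\HH$ within distance $(p-2)/2$ of~$z$.

Choose $x\in(\frac14+\frac12\ZZ)^\ell$ within distance $\frac14$ of~$\Lambda_p^{-1}z$, and then $s'\in\HH$ within distance $\frac12$ of~$\Lambda_px$. The distance from~$s'$ to~$z$ is at most $p/4+O(1)$, so that $s'$ lies in the box. Modulo~$\ZZ^\ell$, the point~$x$ is congruent to $\varepsilon/4$ for some $\varepsilon\in\{\pm1\}^\ell$. Thus, modulo $\Lambda_p\ZZ^\ell$, the point $s'$ is congruent to a point with coordinates $\varepsilon_ip/4+O(1)$. For large~$p$, that point satisfies the hypotheses of~\eqref{eq:regular}.
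\end{proof}


\section{Cabling}\label{sec:cabling}

A null trace need not remain null when its framings are lowered: the $1$-trace of the right-handed trefoil is null, but the $0$-trace is not. The next result creates the missing margin without leaving the given manifold.

\begin{proposition}\label{prop:cabling}
Let $W=W(L,n)$ be a null trace whose boundary is an integral homology sphere. Then there is a link $C$ in~$\partial B$ whose components bound disjoint discs in~$W^\circ$, inducing framings~$d$, such that $W(C,d-2)$ is null.
\end{proposition}

The rest of this section contains the proof. Let $N_i$ be the tubular neighbourhood of~$L_i$ along which the $i$-th handle is attached. Let $\mu_i$ be its meridian, and $\lambda_i$ the longitude given by the framing~$n_i$. Write $Y=\partial W$, and let $L^*\subset Y$ be the dual link. Its components have meridians $e_i=\lambda_i$, and we frame them by the longitudes~$-\mu_i$. The manifold $Y_p$ from the previous section is then the Dehn filling of the exterior of~$L$ along the slopes $p\lambda_i-\mu_i$. Fix $p>2$ so large that $Y_p$ is a rational homology sphere and Proposition~\ref{prop:box} applies.

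\subsection{The link}

Let $C_i$ be a curve of slope $p\lambda_i-\mu_i$ on a concentric torus inside~$N_i$. This is the $(p,pn_i-1)$-cable of~$L_i$. In the boundary sphere of the $i$-th handle, $C_i$ is a torus knot of type $(p,\pm1)$, hence an unknot. So it bounds a disc in that handle. Together with a Seifert surface, the disc represents $p$ times the class of the handle, up to sign. It therefore induces the framing
\[
  d_i=p^2n_i.
\]
The framing induced by the concentric torus is $p(pn_i-1)=d_i-p$. Let us write
\[
  V=W(C,d-2)\qquad\text{and}\qquad V'=W(C,d-p).
\]
We have to show that $V$ is null.

\subsection{The cabling slope}

Surgery on~$C_i$ with the torus framing turns $N_i$ into the connected sum of a lens space of order~$p$ and a solid torus with meridian $p\lambda_i-\mu_i$, see \cite[Lemma~7.2]{Gordon}. Consequently,
\[
  \partial V'=Y_p\#M,
\]
where $M$ is a connected sum of $\ell$ lens spaces.

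Let $m_i$ be the meridian of~$C_i$. The group $H_1(N_i\setminus C_i)$ is free on $m_i$ and~$\lambda_i$, and $\mu_i=pm_i$. The surgery adds the relation $p(\lambda_i-m_i)=0$. Hence $\lambda_i-m_i$ generates the torsion subgroup of the quotient, which is the homology of the lens space summand. This shows that
\begin{equation}\label{eq:meridian}
  \text{the projection } H_1(\partial V')\longrightarrow H_1(Y_p) \text{ sends } m_i \text{ to } e_i.
\end{equation}

\begin{proposition}\label{prop:regular}
If the restriction of a \spinc\ structure $\ft'$ on~$V'$ to the summand~$Y_p$ is regular, then $\Phi(V',\ft')=0$.
\end{proposition}

\begin{proof}
Let $L_i'$ be a curve of slope~$\lambda_i$ on~$\partial N_i$, framed by this torus. Let $V''$ be obtained from~$V'$ by attaching 2-handles along the link~$L'$.

In~$\partial B$, the framed link $L'$ is isotopic to~$(L,n)$. If its handles are attached first, we see that $V''$ is obtained from a copy of~$W$ by adding 2-handles. By~(A), the trace $V''$ is null.

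In~$\partial V'$, the curves $L_i'$ lie in the summand~$Y_p$, where they are the 0-framed meridians of~$L^*$. Thus the cobordism from $\partial V'$ to~$\partial V''$ is~$Z_p$, summed with the product cobordism of~$M$. Under the K\"unneth isomorphism, it induces the tensor product of the map for~$Z_p$ with the identity of~$\hHF(M)$; this is seen by taking the connected sum of the Heegaard diagrams at the base points. By regularity, $\ft'$ has an extension~$\ft''$ for which this map is injective. By~(A), it sends $\Phi(V',\ft')$ to $\Phi(V'',\ft'')=0$.
\end{proof}

\subsection{Blowing up}

\begin{proof}[Proof of Proposition~\ref{prop:cabling}]
Blow up $V$ at $\ell(p-2)$ points, with exceptional spheres $E_{ij}$ for $1\leqslant i\leqslant\ell$ and $1\leqslant j\leqslant p-2$. This adds a split unlink with framings~$-1$ to the diagram. Slide $C_i$ once over each of the $p-2$ unknots with first index~$i$. The link type of~$C$ is unchanged, and the framing of~$C_i$ drops from $d_i-2$ to~$d_i-p$. Hence the blow-up is obtained from~$V'$ by adding 2-handles. If $h_i$ and~$h_i'$ are the classes of the $i$-th handles of $V$ and~$V'$, then
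\[
  h_i'=h_i+\sum_jE_{ij}.
\]

Let $\ft$ be any \spinc\ structure on~$V$. Consider its extensions over the blow-up with $\langle c_1,E_{ij}\rangle=\pm1$, for all choices of the signs. The number $\langle c_1,h_i'\rangle$ runs through $p-1$ values in steps of~$2$, independently for each~$i$. On~$V'$, one such step adds the Poincar\'e dual of the cocore of the $i$-th handle, and on~$\partial V'$ it adds the dual of~$\pm m_i$. By~\eqref{eq:meridian}, the restrictions of these extensions to~$Y_p$ form a box as in Proposition~\ref{prop:box}. So one of them is regular.

For that extension, the invariant of~$V'$ vanishes by Proposition~\ref{prop:regular}. Then the invariant of the blow-up vanishes by~(A), and $\Phi(V,\ft)=0$ by~(B).
\end{proof}


\section{Doubling}\label{sec:doubling}

If a knot bounds a disc in a 4-manifold, then its Whitehead doubles with the appropriate twisting bound null-homologous discs; this is used in \cite[Section~2]{MMP}. Their $\tau$-invariants were computed by Hedden~\cite{Hedden}. The following can be regarded as a version of one half of Hedden's theorem in which the companion is a link. The hypothesis concerns the link as a whole, and need not hold for any of its components.

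\begin{proposition}\label{prop:doubling}
Let $C$ be a link in~$S^3$ with $\ell$ components and framings~$d$, such that $W(C,d-2)$ is null. Then there is a knot $K$ with $\tau(K)<0$, and a Seifert surface of genus~$\ell$ for~$K$ which contains~$C$, induces the framings~$d$, and remains connected when it is cut along~$C$.
\end{proposition}

\subsection{Knot Floer homology}

A null-homologous knot with two base points in a closed 3-manifold has a Floer complex over~$\FF[u,v]$. Setting $u=v=0$ gives a complex with homology~$\hHFK$. Setting $u=0$ and $v=1$ gives a complex which computes $\hHF$ of the 3-manifold. For a knot $K$ in~$S^3$, let $H(K)$ be the homology of the complex with $u=0$. This is a graded $\FF[v]$-module, and $v$ raises the Alexander grading by one. The number $\tau(K)$ is the least Alexander grading of a homogeneous element of~$H(K)$ which is not torsion.

If 2-handles are attached along curves in the complement of the knot, then each \spinc\ structure on the cobordism induces a map of these complexes, defined by counting holomorphic triangles. For $u=0$ and $v=1$, this is the usual map on~$\hHF$. We will use three facts about these maps.

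\begin{itemize}
\item[(C)] They are the maps which Zemke's functor~\cite{Zemke:Functoriality} assigns to the annulus traced out by the knot, with the product decoration. That functor is defined for decorated link cobordisms whose ends may be disconnected or empty. It takes disjoint unions to tensor products, and it satisfies the \spinc\ composition law.
\item[(D)] A null-homologous annulus with two such dividing arcs in a blow-up of $S^3\times[0,1]$ induces a map which preserves the Maslov and Alexander gradings, provided that $c_1$ is $\pm1$ on each exceptional sphere. This is a case of the grading formulae in~\cite{Zemke:Gradings}.
\item[(E)] Let $O$ be a knot in~$Y$, and let $J$ be a knot disjoint from a Seifert surface for~$O$. For every framing~$m$ of~$J$, the sequence
\[
  \hHFK(Y_{m+1}(J),O)\longrightarrow\hHFK(Y,O)\longrightarrow\hHFK(Y_m(J),O)
\]
is exact. Here the maps are the 2-handle maps, summed over all \spinc\ structures. See \cite[Theorem~8.2]{OS:Knots}, and \cite[Section~4]{OS:Branched} for the argument that identifies all three maps of the triangle.
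\end{itemize}

\subsection{The knot}

Choose disjoint tubular neighbourhoods $T_i$ of the knots~$C_i$. Inside~$T_i$, form a punctured torus $R_i$ by plumbing two annuli. The first has core~$C_i$ and framing~$d_i$. The second has framing~$0$, and its core $b_i$ is a small unknot which bounds a compressing disc for~$R_i$ in~$T_i$. Let $\gamma_i\subset T_i$ be a small circle which links the second annulus once, away from the plumbing. Take a disc outside the~$T_i$, and join each $R_i$ to it by a strip. The strip should cross $\partial T_i$ once, and avoid the other~$T_j$, the compressing disc, and a small ball around~$\gamma_i$.

The result is a surface $R$ of genus~$\ell$. Compressing it along the curves $b_i$ gives a disc, so that its boundary $O$ is an unknot. Surgery with coefficient $-1$ on all the~$\gamma_i$ returns~$S^3$, and changes the framing of each of the small annuli from $0$ to~$+1$. Let $K$ be the image of~$O$. The twisted copy of~$R$ is a Seifert surface for~$K$ of the required kind, and it remains to estimate~$\tau(K)$.

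Let $J_i$ be a longitude of~$C_i$ with framing $d_i-1$, drawn on a torus just outside~$T_i$, away from the strip. The link $J$ is isotopic to~$C$. It is disjoint from~$R$, and from the disc which bounds~$O$.

We will perform surgeries on some of the curves $J_i$ and~$\gamma_i$, and keep the name~$O$ for the knot in the resulting manifolds. A handle along~$\gamma_i$ will always have framing~$-1$. It is a blow-up, with an exceptional sphere~$E_i$ which we orient once and for all. The {\it map} of a cobordism made of such handles will mean the sum, on~$\hHFK$, over those \spinc\ structures which satisfy $\langle c_1,E_i\rangle=1$ for every $E_i$ that it contains. No condition is imposed on the other handles. By~(C), these maps compose as the cobordisms do. In particular, the maps of handles along disjoint curves commute.

\begin{proposition}\label{prop:trefoil}
Let $Y'$ be obtained by surgery on~$J_k$ with coefficient $d_k-1$, together with any surgeries on the curves $J_i$ and $\gamma_i$ with $i\neq k$ as above. Then the map of the handle attached to~$Y'$ along~$\gamma_k$ is zero.
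\end{proposition}

\begin{proof}
The coefficient $d_k-1$ is the framing of~$J_k$ given by the torus on which it lies. In~$Y'$, the longitude of~$T_k$ with framing $d_k-1$ therefore bounds a disc outside~$T_k$, disjoint from the surface. Adding a neighbourhood of this disc to~$T_k$ gives a 3-ball~$D$. The ball contains $R_k$ and~$\gamma_k$, and its boundary meets the surface in one arc across the strip.

Inside~$D$, the first annulus of~$R_k$ is unknotted with framing $d_k-(d_k-1)=1$. The second has framing $0$ before the surgery on~$\gamma_k$, and framing~$1$ after it. So $D\cap O$ is a trivial arc before the surgery. Afterwards, it is tied into the boundary of a plumbing of two negative Hopf bands, which is the left-handed trefoil~$T$.

It follows that the cobordism contains, in its interior, a punctured $\bCP$ which meets the annulus in a null-homologous disc with boundary~$T$. We can arrange by an isotopy that this disc meets the dividing set in a single arc. By~(C), the map of the cobordism factors through the map
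\[
  \hHFK(Y',O)\longrightarrow\hHFK(Y',O)\otimes\hHFK(S^3,T),\qquad y\longmapsto y\otimes t,
\]
where $t$ is the invariant of the disc. By~(D), the class $t$ has Maslov and Alexander gradings $(0,0)$. But $\hHFK(S^3,T)$ is supported in the gradings $(0,-1)$, $(1,0)$ and~$(2,1)$. Hence~$t=0$.
\end{proof}

\subsection{Trading the handles}

\begin{proof}[Proof of Proposition~\ref{prop:doubling}]
For $0\leqslant k\leqslant\ell$, attach handles to~$S^3$ along the curves $\gamma_i$ with $i\leqslant k$, and along the curves $J_i$ with $i>k$, the latter with framings $d_i-2$. Let $Y^k$ be the resulting 3-manifold, and let
\[
  x_k\in\hHFK(Y^k,O)
\]
be the image of the generator of $\hHFK(S^3,O)=\FF$. We will show by induction that all the~$x_k$ vanish.

Since $O$ bounds a disc disjoint from~$J$, the class $x_0$ can be computed with both base points in the same region of the diagram. It is therefore the sum of the classes $\Phi(W(C,d-2),\ft)$, and this is zero by hypothesis.

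Now suppose that $x_{k-1}=0$. Let $Y$ be obtained by the surgeries on the $\gamma_i$ with $i<k$ and on the $J_i$ with $i>k$, and let $y\in\hHFK(Y,O)$ be the image of the generator. Let $Y'$ be obtained from~$Y$ by surgery on~$J_k$ with coefficient $d_k-1$, and $Y''$ from~$Y'$ by surgery on~$\gamma_k$. There is a commutative diagram
\[
  \xymatrix{
    \hHFK(Y',O)\ar[r]\ar[d] & \hHFK(Y,O)\ar[r]\ar[d] & \hHFK(Y^{k-1},O)\\
    \hHFK(Y'',O)\ar[r] & \hHFK(Y^k,O) &
  }
\]
in which the vertical arrows are the maps of the handle along~$\gamma_k$. The top row is exact by~(E). The class $y$ maps to $x_{k-1}=0$ on the right, so that it comes from $\hHFK(Y',O)$. The left vertical arrow is zero by Proposition~\ref{prop:trefoil}. Thus the image $x_k$ of~$y$ under the middle vertical arrow is zero.

For $k=\ell$, the cobordism is a blow-up of $S^3\times[0,1]$, and there is just one \spinc\ structure in the sum. The annulus runs from~$O$ to~$K$. It is null-homologous, because each $\gamma_i$ has linking number zero with~$O$. Let $x\in H(K)$ be the image of $1\in H(O)=\FF[v]$. By~(D), it has Alexander grading~$0$. Setting $v=1$ sends $x$ to the generator of~$\hHF(S^3)$, by~(B), so that $x$ is not torsion. Setting $v=0$ sends it to~$x_\ell=0$. The exact sequence
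\[
  H(K)\overset{v}{\longrightarrow}H(K)\longrightarrow\hHFK(S^3,K)
\]
shows that $x=vx'$, where $x'$ has Alexander grading~$-1$ and is not torsion. Therefore $\tau(K)\leqslant-1$.
\end{proof}


\section{Slice knots}\label{sec:slice}

The two constructions combine to give the converse of Proposition~\ref{prop:HR}.

\begin{theorem}\label{thm:traces}
Let $W$ be the trace of a framed link, and suppose that $\partial W$ is an integral homology sphere. If $W$ is not null, then every knot which is H-slice in~$W$ has $\tau\leqslant0$. If $W$ is null, then for every $n\geqslant1$ there is a knot~$K_n$ which is H-slice in~$W$, has Alexander polynomial~$1$, and satisfies
\[
  \tau(K_n)=g(K_n)=n.
\]
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop:HR}. Let $W$ be null. Choose a link $C$ and discs as in Proposition~\ref{prop:cabling}, and then a knot $K$ and a Seifert surface as in Proposition~\ref{prop:doubling}. The discs and the surface induce the same framings on~$C$. We can therefore remove an annular neighbourhood of each~$C_i$ from the surface, and glue in two parallel copies of its disc. After pushing the interior into~$W^\circ$, this gives an embedded disc with boundary~$K$. It is null-homologous, since the two copies have opposite orientations. Hence the mirror image $\overline K$ is H-slice in~$W$, and $\tau(\overline K)>0$.

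A null-homologous disc induces the Seifert framing on its boundary. If a pattern in $S^1\times D^2$ is unknotted in the boundary of $D^2\times D^2$, it follows that the corresponding untwisted satellite of an H-slice knot bounds a disc in a tubular neighbourhood of the given disc. The new disc is again null-homologous. This applies to Whitehead doubles and to $(n,1)$-cables.

Let $K_1$ be the untwisted positive Whitehead double of~$\overline K$. It has genus~$1$ and Alexander polynomial~$1$. Since $\tau(\overline K)>0$, Hedden's theorem~\cite{Hedden} gives $\tau(K_1)=1$. Let $K_n$ be the $(n,1)$-cable of~$K_1$. It has genus~$n$ and Alexander polynomial~$1$. By Hom~\cite{Hom}, a knot with $\tau=g>0$ has $\varepsilon=1$, and in that case the $(n,1)$-cable multiplies $\tau$ by~$n$.
\end{proof}

\begin{theorem}\label{thm:closed}
Let $X$ be a closed connected 4-manifold which has a handle decomposition without 1-handles and 3-handles. If $b^+(X)>0$, then for every $n\geqslant1$ there is a knot with Alexander polynomial~$1$ and $\tau=g=n$ which is H-slice in~$X$.
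\end{theorem}

\begin{proof}
The complement of the 4-handle is a trace with boundary~$S^3$. It is null by Proposition~\ref{prop:closed}, and Theorem~\ref{thm:traces} applies.
\end{proof}

\begin{corollary}\label{cor:classes}
Let $X$ be a closed connected 4-manifold without 1-handles and 3-handles, and let $\xi\in H_2(X)$. The number $\tau(K)-g(\Sigma)$ is bounded above, on the connected surfaces $\Sigma\subset X^\circ$ in the class~$\xi$ which bound a knot~$K$, if and only if $b^+(X)=0$.
\end{corollary}

\begin{proof}
If $b^+(X)=0$, the bound is~\eqref{eq:adjunction}. Otherwise, let $\overline K$ be the knot from the proof of Theorem~\ref{thm:traces}, and let $\Delta$ be a null-homologous disc for it. Choose a closed connected surface $S\subset X^\circ$ in the class~$\xi$, transverse to~$\Delta$. The intersection points cancel algebraically, so that they can be removed by adding tubes to~$S$ along arcs in~$\Delta$. The discs for all the knots~$K_n$ can be chosen in a neighbourhood of~$\Delta$ which misses the new surface~$S$. Joining them to~$S$ by a tube gives surfaces in the class~$\xi$ whose genus does not depend on~$n$.
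\end{proof}

Some hypothesis on~$X$ beyond $b^+(X)>0$ is needed: a knot which is H-slice in the 4-torus is slice in the ball, see \cite[Section~2]{MMP}.


\section{Example: \texorpdfstring{$X=K3$}{X=K3}}

The $K3$ surface has a handle decomposition with one 0-handle, twenty-two 2-handles and one 4-handle, see \cite[Section~8.3]{GompfStipsicz}. It is indefinite, so that Theorem~\ref{thm:closed} applies with both orientations. Reversing the orientation replaces the H-slice knots by their mirror images.

\begin{theorem}\label{thm:K3}
Every integer is the $\tau$-invariant of a knot with Alexander polynomial~$1$ which is H-slice in the $K3$ surface.
\end{theorem}

These knots are topologically slice, by Freedman's theorem~\cite{FreedmanQuinn}. The same statement holds for the elliptic surfaces~$E(m)$, which also need no 1-handles and 3-handles, and for their connected sums with any other closed 4-manifold.

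Let us compare this with the Bauer--Furuta obstruction. Baraglia~\cite{Baraglia} shows that a null-homologous surface in~$K3^\circ$ which bounds a quasipositive knot has at least the slice genus of that knot. The untwisted positive Whitehead double of the right-handed trefoil is quasipositive and not slice~\cite{Rudolph}, so that it is not H-slice in~$K3$. Like the knot~$K_1$ above, it has genus~$1$, Alexander polynomial~$1$ and $\tau=1$. By a theorem of Sato~\cite{Sato}, every knot of genus~$1$ with $\tau=1$ is $\nu^+$-equivalent to the right-handed trefoil, which means that their full knot Floer complexes agree up to acyclic summands.

\begin{corollary}
There are two $\nu^+$-equivalent knots of genus~$1$, with Alexander polynomial~$1$ and $\tau=1$, of which exactly one is H-slice in the $K3$ surface.
\end{corollary}

Thus, no invariant of the $\nu^+$-equivalence class, such as $\nu^+$, $V_0$ or~$\Upsilon$, can account for the obstruction which the Bauer--Furuta invariants give for the double of the trefoil. The corresponding question for Rasmussen's invariant, whether $s(K)\leqslant0$ for all knots which are H-slice in~$K3$, is not decided here. The argument above passes through the Floer homology of surgered 3-manifolds, for which I know no substitute in Khovanov homology.


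\end{document}
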